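\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pw}{\mathrm{pw}}

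\begin{document}

\title[Maxwell--Landau--Lifshitz equations with discontinuous coefficients]
{Global well-posedness of the damped Maxwell--Landau--Lifshitz equations
with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Maxwell system coupled to the damped
Landau--Lifshitz equation without exchange field, in the whole space or inside
a perfectly conducting wall. Permittivity and conductivity are bounded
measurable tensors, and the permeability may jump across smooth interfaces.
For initial fields of any size with square integrable curl, we construct a
global strong solution which is unique among finite energy solutions. In
piecewise smooth media, compatible piecewise smooth data stay piecewise smooth
for all times. For this model, these results answer two questions of Dumas and
Sueur. No dispersive estimates are used. Instead, we bound half a time
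derivative of the fields by counting how often the magnetization can be
reversed by a large field.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves global existence, uniqueness and persistence of regularity
for large electromagnetic fields interacting with a damped ferromagnet in a
discontinuous medium. In an open set $\Omega\subseteq\RR^3$, the electric field
$E$ and the magnetic field $H$ obey the laws of Amp\`ere and Faraday
\[
 \ep\,\partial_tE=\curl H-\sigma E\qquad\text{and}\qquad
 \partial_t(\mu H+M)=-\curl E
\]
with permittivity $\ep$, permeability $\mu$ and conductivity $\sigma$. The
magnetization $M=M_sm$ vanishes outside a bounded set $\omega\subseteq\Omega$.
Its direction $m\in\Sph$ precesses around an effective field $h$ and relaxes
towards it, with the Landau--Lifshitz velocity
\[
 F(m)h=\beta\,h\times m+\alpha\big(h-(h\cdot m)m\big).
\]
Here $\alpha>0$ is the damping coefficient. We take $h=H+b(x,m)$, where $b$
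comprises the anisotropy field and a static applied field. If $\partial\Omega$
is a perfect conductor with normal $\nu$, or is empty, this leads to the system
\begin{equation}\label{eq:mll}
\begin{aligned}
 \ep\,\partial_tE&=\curl H-\sigma E, && t\ge0,\ x\in\Omega,\\
 \mu\,\partial_tH&=-\curl E-M_s\partial_tm, && t\ge0,\ x\in\Omega,\\
 \partial_tm&=F(m)\big(H+b(m)\big), && t\ge0,\ x\in\omega,\\
 E\times\nu&=0, && t\ge0,\ x\in\partial\Omega,
\end{aligned}
\end{equation}
with initial values $(E_0,H_0,m_0)$. The exchange field $\Delta m$ is
neglected, so that \eqref{eq:mll} is a semilinear hyperbolic system without any
smoothing effect.

Global strong solutions are known in one and two space dimensions, see
\cite{JV} and \cite{Ha}. For $\Omega=\RR^3$ and constant scalar $\ep$ and
$\mu$, Joly, M\'etivier and Rauch \cite{JMR} constructed global finite energy
solutions. They showed that $\curl E$ and $\curl H$ stay in $L^2$ if they
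belong to this space initially, and that the solution is then unique. Dumas
\cite{Du} extended this theory to a class containing the Maxwell--Bloch
equations. Finite energy solutions also exist for bounded measurable
coefficients by the work of Jochmann \cite{Jo}. Concerning regularity and
uniqueness in three dimensions, the most general result known to us is due to
Dumas and Sueur \cite{DS}. It requires that $\Omega=\RR^3$ and that $\ep$ and
$\mu$ are scalar, smooth, and constant outside a compact set. These
restrictions come from the use of Strichartz estimates, including a limiting
one in $L^2_tL^\infty_x$. In a real device, however, the coefficients jump at
the surface of the magnet. Section~2.2 of \cite{DS} leaves this case open. It
also asks whether piecewise regular solutions exist globally in time, which is
left open there even for smooth coefficients.

We answer both questions for the system \eqref{eq:mll}.
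Theorem~\ref{thm:main} yields global strong solutions, uniqueness and H\"older
continuous dependence on the data. It allows for bounded measurable tensors
$\ep$ and $\sigma$, for jumps of $\mu$, and for conducting walls.
Theorem~\ref{thm:smooth} establishes global piecewise smoothness. Our argument
needs the damping. The case $\alpha=0$ and the Maxwell--Bloch equations, which
\cite{DS} covers for smooth coefficients, are not treated here.

We estimate time differences of $U=(E,H)$ and recover spatial integrability of
$H$ from curl--div estimates. For small solutions of quasilinear Maxwell
equations, such a passage from time to space regularity is carried out in
\cite{LPS}. As in that paper, we also treat the divergence relation for $E$ in
a conductor as an ordinary differential equation in time. For large solutions
of \eqref{eq:mll}, one formally obtains
\[
 \tfrac{\mathrm d}{\mathrm dt}\|\partial_tU\|_{L^2}
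 \lesssim\big(1+\|H\|_{L^3(\omega)}\big)\big(1+\|\partial_tU\|_{L^2}\big).
\]
The energy controls $H$ only in $L^2$, so that half a derivative is missing.
The main step of the paper, Proposition~\ref{prop:half}, supplies this half
derivative. It rests on the following observation. In a large and slowly
varying field, the cosine of the angle between $m$ and the field increases at a
rate given by the dissipation. Since the cosine is bounded, only one reversal
of $m$ can contribute to the dissipation during each excursion of the field to
a large level, up to errors which are quadratic in the oscillation of the
field. The number of these excursions is in turn bounded by half a time
derivative of $H$. The resulting inequality loses one logarithm, which
Gronwall's argument can still absorb.

Uniqueness requires a separate idea since $H$ need not be bounded. As in
\cite{JMR}, we split off the longitudinal part of $H$ and handle it by
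Yudovich's method \cite{Yu}. The transversal part can only be large if it
oscillates rapidly in time. We quantify this by De Giorgi's theory, which was
applied to the Maxwell system in \cite{Al,Yin}. Averaging out one dyadic time
frequency after another, we then show that this part generates a uniformly
Lipschitz flow on $\Sph$.

The paper is organized as follows. Section~\ref{sec:setting} contains the
hypotheses and the results. In Section~\ref{sec:energy} we derive the basic
inequalities for a truncated system. They are combined in
Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}, assuming the elliptic
estimates of Section~\ref{sec:aux} and the stability result of
Section~\ref{sec:stab}. Theorem~\ref{thm:smooth} is shown in
Section~\ref{sec:reg}.

\section{Problem setting and main results}\label{sec:setting}

Let $\Omega\subseteq\RR^3$ be open and $\omega\subseteq\Omega$ be bounded and
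measurable. Functions on $\omega$ are extended by $0$. For some $\eta>0$ we
require
\begin{equation}\label{ass:coeff}
\begin{gathered}
 \ep,\mu,\sigma\in L^\infty(\Omega,\RR^{3\times3}_{\mathrm{sym}}),\qquad
 \ep,\mu\ge\eta I,\qquad\sigma\ge0,\\
 M_s,\alpha,\beta\in L^\infty(\omega),\qquad\alpha\ge\eta.
\end{gathered}
\end{equation}
The map $b:\omega\times\Sph\to\RR^3$ is always bounded, measurable in $x$, and
Lipschitz in $m$ uniformly in $x$. Regularity is only imposed on
$\partial\Omega$ and $\mu$, and only near the magnet.
\begin{itemize}
\item[(G)] There is a bounded open set $D$ with a $C^2$ boundary such that
$\omega\subseteq D\subseteq\Omega$ and $\dist(\omega,\Omega\setminus D)>0$.
There is a compact $C^2$ surface $\Sigma\subset D$ without boundary, possibly
empty or disconnected, such that $\mu$ is uniformly H\"older continuous on each
of the finitely many components $D_i$ of $D\setminus\Sigma$.
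\end{itemize}

\begin{exa}
a) Let $\Omega=\RR^3$, $\omega$ be a bounded $C^2$ domain, and $\mu$ be
H\"older continuous on both sides of $\Sigma=\partial\omega$. Then $D$ can be
any large ball. For scalar coefficients, $\sigma=0$ and $M_s=\mu$, this is the
transmission problem left open in \cite{DS}.

b) Let $\Omega=D$ be a bounded $C^2$ domain and $\mu=I$. Then $\omega$ can be
any measurable subset of this cavity. In particular, it may touch the wall.

c) If $\overline\omega\subset\Omega$ and $\mu=I$ near $\overline\omega$, then
(G) holds for every open set $\Omega$.
\end{exa}

We write $\|\cdot\|_p$ for the norm of $L^p(\omega)$, $\|\cdot\|_{p,D}$ for
that of $L^p(D)$, and $\cH^k$ for the Sobolev spaces. The space $\cH(\curl)$
consists of the $L^2$ fields with curl in $L^2$, and $\cH_0(\curl)$ is the
closure of the test functions in it. The norm of $\cH(\curl,D)$ is denoted by
$\|\cdot\|_{\curl}$. We equip $X=L^2(\Omega)^6$ with the norm given by
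$\|U\|^2=\int_\Omega(\ep E\cdot E+\mu H\cdot H)\dd x$ and set
\[
 AU=\big(\ep^{-1}(\curl H-\sigma E),-\mu^{-1}\curl E\big),\qquad
 \dom A=\cH_0(\curl,\Omega)\times\cH(\curl,\Omega).
\]
This operator is the sum of a skew-adjoint and a bounded dissipative one, and
so it generates a contraction semigroup. With $Bv=(0,-\mu^{-1}M_sv)$, the
Maxwell part of \eqref{eq:mll} becomes
\begin{equation}\label{eq:abstract}
 \partial_tU=AU+B\partial_tm.
\end{equation}
We use the following standard fact, see Corollary~VI.7.6 of \cite{EN}.
\begin{itemize}
\item[(L)] If $U(0)\in\dom A$ and $f:[0,T]\to X$ is Lipschitz, then the mild
solution of $U'=AU+f$ belongs to $C^1([0,T],X)\cap C([0,T],\dom A)$. Its
derivative is a mild solution for the inhomogeneity $f'$.
\end{itemize}

All initial data considered in this paper satisfy $|m_0|=1$ and the magnetic
Gauss law
\begin{equation}\label{ass:gauss}
 \int_\Omega(\mu H_0+M_sm_0)\cdot\nabla\psi\dd x=0
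 \qquad\text{for all }\psi\in C_c^\infty(\RR^3).
\end{equation}
A \emph{finite energy solution} on $[0,T]$ is a pair $U\in C([0,T],X)$,
$m\in W^{1,\infty}((0,T),L^2(\omega)^3)$ with such data and with $|m|=1$, which
fulfills the third line of \eqref{eq:mll} almost everywhere and
\eqref{eq:abstract} in the mild sense. The integral $\int_0^tU\dd s$ then
belongs to $\dom A$, and the Maxwell equations hold in time-integrated form.
Hence \eqref{ass:gauss} is preserved in time. For strong solutions we further
assume
\begin{equation}\label{ass:data}
 U_0\in\dom A,\qquad \|U_0\|+\|AU_0\|+\|\Div(\ep E_0)\|_{2,D}\le L
\end{equation}
for an arbitrary number $L<\infty$.

\begin{thm}\label{thm:main}
Assume \eqref{ass:coeff}, {\rm(G)}, \eqref{ass:gauss} and \eqref{ass:data},
where $m_0:\omega\to\Sph$ is measurable. Then \eqref{eq:mll} has a solution
\[
 U\in C^1([0,\infty),X)\cap C([0,\infty),\dom A),\qquad
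 m\in W^{2,\infty}_{\mathrm{loc}}([0,\infty),L^2(\omega)^3).
\]
It is the only finite energy solution with these data. More precisely, for all
$T,L>0$ there are constants $c,\theta>0$ such that every finite energy solution
$(\tilde U,\tilde m)$ on $[0,T]$ with $\|\tilde U(0)\|\le L$ satisfies
\[
 \max_{t\in[0,T]}\big(\|\tilde U(t)-U(t)\|+\|\tilde m(t)-m(t)\|_3\big)
 \le c\,\big(\|\tilde U(0)-U_0\|+\|\tilde m(0)-m_0\|_3\big)^\theta .
\]
\end{thm}

If $b$ is smooth in $m$, formal differentiation of the system determines the
values $U_k=\partial_t^kU(0)$ and $m_k=\partial_t^km(0)$ recursively, with
$U_{k+1}=AU_k+Bm_{k+1}$. We call the data \emph{compatible} if $U_k\in\dom A$
for all $k\in\NN_0$. These are the usual conditions at the wall and at the
interfaces.

\begin{thm}\label{thm:smooth}
In the setting of Theorem~\ref{thm:main}, let $\partial D$ and $\Sigma$ be of
class $C^\infty$ and $\omega$ be a union of some of the sets $D_i$. Assume that
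the coefficients, $b$ and the data are smooth up to the boundary on each $D_i$
where they are defined, and that the data are compatible. Then $m$ and $\chi U$
belong to $C^\infty([0,\infty)\times\overline{D_i})$ for every $i$ and every
$\chi\in C_c^\infty(\RR^3)$ with $\dist(\supp\chi,\Omega\setminus D)>0$.
\end{thm}

Functions $\chi$ as in this theorem are called \emph{admissible}. If
$\Omega=D$, one can take $\chi=1$ on $\Omega$.

We finally introduce the splitting of $H$. For $f\in L^2(D)^3$ let
$Sf=\nabla\ph$, where $\ph\in\cH^1(D)$ solves
\[
 \int_D\mu\nabla\ph\cdot\nabla\psi\dd x=\int_Df\cdot\nabla\psi\dd x
 \qquad\text{for all }\psi\in\cH^1(D).
\]
For a finite energy solution we write
\begin{equation}\label{eq:split}
 H=W-Qm\quad\text{on }D,\qquad\text{where }Qm=S(M_sm).
\end{equation}
Then $\curl W=\curl H$, and the Gauss law implies that
$\int_D\mu W\cdot\nabla\chi\dd x=0$ for all admissible $\chi$. Let $\cW$ be the
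closed subspace of all $W\in\cH(\curl,D)$ having the latter property.
Lemmas~\ref{lem:S} and~\ref{lem:curldiv} below give
\begin{equation}\label{est:ell}
 \|Qv\|_p\le c_p\|v\|_p,\qquad\|Qv\|_p\le cp\,\|v\|_\infty,\qquad
 \|W\|_6\le c\,\|W\|_{\curl}
\end{equation}
for $2\le p<\infty$ and $W\in\cW$. From now on $T>0$ is fixed. Constants $c$
may depend on $T$, $L$, the geometry and the coefficients. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{Energy and dissipation inequalities}\label{sec:energy}

For $n\in\NN$ let $\Pi_nh=\min\{1,n/|h|\}\,h$, which is a $1$-Lipschitz map on
$\RR^3$. We replace the third line of \eqref{eq:mll} by
\begin{equation}\label{eq:trunc}
 \partial_tm=F(m)u,\qquad u=\Pi_nP,\qquad P=H+b(m),
\end{equation}
and keep the data of Theorem~\ref{thm:main}. Extend $F$ and $b$ to bounded
Lipschitz maps of $m\in\RR^3$ such that $F(m)h\cdot m=0$. The nonlinearity is
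then globally Lipschitz on $X\times L^2(\omega)^3$. There thus exists a global
mild solution, and it is Lipschitz on $[0,T]$ since $U_0\in\dom A$, see
Theorems~6.1.2 and~6.1.6 of \cite{Pa}. We have $|m|=1$, and $\partial_tm$ is
Lipschitz in $L^2$, so that (L) applies to $U$. The splitting \eqref{eq:split}
remains valid. We estimate this solution with constants independent of $n$.

We continue $U$, $m$, $P$ and $W$ by their initial values to $t<0$. For
$\tau>0$ we set
\[
 \delta_\tau v(t)=v(t)-v(t-\tau),\qquad
 v_\tau(t)=\frac1\tau\int_{t-\tau}^tv(s)\dd s.
\]
Half a time derivative and a full one are measured by the finite,
nondecreasing functions
\[
 y(t)=2+\sup_{s\le t,\ \tau>0}\frac{\|\delta_\tau U(s)\|^2}{\tau},\qquad
 z(t)=1+\sup_{s\le t,\ \tau>0}\frac{\|\delta_\tau U(s)\|}{\tau}.
\]

\begin{lem}\label{lem:energy}
Let $t\in[0,T]$ and $\tau>0$. We then have
\begin{gather}
 \|U(t)\|+\|P(t)\|_2+\|\partial_tm(t)\|_2\le c,\qquad
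 \|U(t)-U_0\|\le ct,\label{est:L2}\\
 \|\delta_\tau U(t)\|^2\le c\tau^2+c\int_\tau^t\|\delta_\tau U(s)\|\,
   \|\delta_\tau\partial_tm(s)\|_2\dd s\qquad\text{if }\tau\le t,
   \label{est:energy}\\
 \|\delta_\tau P(t)\|_2^2+\|P(t)-P_\tau(t)\|_2^2
   +\tau^2\|\partial_tP_\tau(t)\|_2^2\le c\tau y(t),\label{est:P2}\\
 \|P_\tau(t)\|_6^2\le c\big(1+y(t)/\tau\big),\qquad\|P(t)\|_6\le cz(t).
   \label{est:P6}
\end{gather}
\end{lem}

\begin{proof}
Since $|\partial_tm|\le c(1+|H|)$, Duhamel's formula and Gronwall's inequality
give the first part of \eqref{est:L2}. The second part follows because
$U_0\in\dom A$. Estimate \eqref{est:energy} is the energy inequality for
$\delta_\tau U$ on $[\tau,t]$. We have
$\|\delta_\tau b(m)\|_2^2\le c\min\{\tau^2,1\}\le c\tau$. The identities
$\tau\partial_tP_\tau=\delta_\tau P$ and
$P-P_\tau=\tau^{-1}\int_0^\tau\delta_sP\dd s$ thus yield \eqref{est:P2}.
Finally, $W_\tau(t)$ belongs to $\cW$, and Amp\`ere's law shows
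\[
 \tau\curl W_\tau(t)=\ep\,\delta_\tau E(t)
   +\int_{(t-\tau)_+}^t\sigma E\dd s+(\tau-t)_+\curl H_0.
\]
Together with $\curl W=\ep\partial_tE+\sigma E$, $P=W-Qm+b(m)$ and
\eqref{est:ell}, this implies \eqref{est:P6}.
\end{proof}

The next three lemmas concern functions of time only. They will be applied for
almost every fixed $x\in\omega$. Let $I=[0,t]$, $u\in L^2(I)^3$, and let
$m\in\cH^1(I,\Sph)$ solve $m'=F(m)u$. We denote the torque by $q=|m\times u|$,
so that $|m'|\le cq$.

For $g\in\cH^1(I)^3$ and $\kappa>0$, an \emph{excursion to the level $\kappa$}
is a connected component of $\{|g|>\kappa/2\}$ that contains a point where
$|g|\ge\kappa$. Let $N_\kappa(g)$ be the number of these excursions. The
following estimate is the only place where we use $\alpha\ge\eta$.

\begin{lem}\label{lem:diss}
For all $g\in\cH^1(I)^3$ and $\lambda>0$ we have
\[
 \int_{\{|u|>2\lambda\}}q^2\dd s\le
 c\int_I\big(|u-g|^2+\lambda^{-2}|g'|^2\big)\dd s
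 +c\sum_{\kappa}\kappa N_\kappa(g),
\]
where $\kappa$ runs through $\lambda,2\lambda,4\lambda,\dots$
\end{lem}

\begin{proof}
On $\{|g|>\lambda/2\}$ we set $\hat g=g/|g|$ and $\vartheta=m\cdot\hat g$. Then
$F(m)g\cdot\hat g=\alpha|g|\,|m\times\hat g|^2$. Since $F(m)(u-g)$ is
orthogonal to $m$ and $\hat g'$ is orthogonal to $\hat g$, we further have
\[
 |F(m)(u-g)\cdot\hat g|\le c\,|m\times\hat g|\,|u-g|,\qquad
 |m\cdot\hat g'|\le|m\times\hat g|\,|g'|/|g|.
\]
Young's inequality now leads to
\[
 |g|\,\vartheta'\ge\alpha|m\times g|^2
   -c\,|m\times g|\Big(|u-g|+\frac{|g'|}{|g|}\Big)
 \ge\frac\eta2\,|m\times g|^2-\varrho,
\]
where $\varrho=c(|u-g|^2+\lambda^{-2}|g'|^2)$. We divide by $|g|$ and integrate
over the excursions to the level $\kappa$. They cover $\{|g|\ge\kappa\}$, and
on each of them the integral of $\vartheta'$ is at most $2$. Hence
\[
 \frac\eta2\int_{\{|g|\ge\kappa\}}\frac{|m\times g|^2}{|g|}\dd s
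 \le2N_\kappa(g)+\int_{\{|g|>\kappa/2\}}\frac{\varrho}{|g|}\dd s.
\]
We multiply by $\kappa$ and sum. Note that $\sum_{\kappa<2|g|}\kappa\le4|g|$,
and that $\sum_{\kappa\le|g|}\kappa\ge|g|/2$ if $|g|\ge\lambda$. So the integral
of $|m\times g|^2$ over $\{|g|\ge\lambda\}$ has the asserted bound. On this set
we use $q\le|m\times g|+|u-g|$. If $|g|<\lambda$ and $|u|>2\lambda$, then
$q\le|u|\le2|u-g|$.
\end{proof}

We count the excursions by a dyadic argument of the kind familiar from
upcrossing and jump inequalities.

\begin{lem}\label{lem:count}
If $g=v_0+v_1+\dots+v_J$ with $v_j\in\cH^1(I)^3$, then the sum in
Lemma~\ref{lem:diss} satisfies
\[
 \lambda\sum_\kappa\kappa N_\kappa(g)\le c\Big(|g(0)|^2
  +\lambda^{-2}\int_I|v_0|^3|v_0'|\dd s
  +J\sum_{j=1}^J\int_I|v_j|\,|v_j'|\dd s\Big).
\]
\end{lem}

\begin{proof}
An excursion containing $0$ can only occur if $1\le4|g(0)|^2/\kappa^2$. Any
other one contains an interval $(s_0,s_1]$ with $|g(s_0)|=\kappa/2$ and
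$|g(s_1)|\ge\kappa$. Therefore either $|v_0(s_1)-v_0(s_0)|\ge\kappa/4$, or
\[
 \frac{\kappa^2}{16}\le\Big(\sum_{j=1}^J|v_j(s_1)-v_j(s_0)|\Big)^2
 \le J\sum_{j=1}^J|v_j(s_1)-v_j(s_0)|^2.
\]
For $p\in\{2,4\}$, the inequality
$|\xi-\zeta|^p\le c\,\big||\xi|^{p-1}\xi-|\zeta|^{p-1}\zeta\big|$ on $\RR^3$
implies $|v(s_1)-v(s_0)|^p\le c\int_{s_0}^{s_1}|v|^{p-1}|v'|\dd s$. As the
intervals are disjoint, we infer
\[
 N_\kappa(g)\le\frac{c\,|g(0)|^2}{\kappa^2}
  +\frac c{\kappa^4}\int_I|v_0|^3|v_0'|\dd s
  +\frac{cJ}{\kappa^2}\sum_{j=1}^J\int_I|v_j|\,|v_j'|\dd s.
\]
It remains to multiply by $\lambda\kappa$ and to sum.
\end{proof}

The last lemma relates the source term in \eqref{est:energy} to the torque at
large field strength.

\begin{lem}\label{lem:diff}
Set $q^\tau=\min\{1,\tau|u|\}\,q$. For almost all $s\in[\tau,t]$ we have
\[
 |\delta_\tau m'(s)|\le c\big(q^\tau(s)+q^\tau(s-\tau)+|\delta_\tau u(s)|\big)
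  +\frac c\tau\int_{s-\tau}^s\big(q^\tau(r)+|u(s)-u(r)|\big)\dd r.
\]
\end{lem}

\begin{proof}
We first observe that
\begin{equation}\label{est:shift}
 \min\{1,\tau|u(s)|\}\,q(r)\le2q^\tau(r)+|u(s)-u(r)|.
\end{equation}
This is clear if $|u(r)|\ge|u(s)|/2$, and otherwise
$q(r)\le|u(r)|\le|u(s)-u(r)|$. If $\tau|u(s)|\ge1$, the claim follows from
$|\delta_\tau m'(s)|\le c(q(s)+q(s-\tau))$ and \eqref{est:shift}. If
$\tau|u(s)|<1$, we insert \eqref{est:shift} into
\begin{equation}\label{est:product}
 |\delta_\tau m'(s)|\le c\,|\delta_\tau u(s)|+c\,|u(s)|\,|\delta_\tau m(s)|
 \le c\,|\delta_\tau u(s)|+c\,|u(s)|\int_{s-\tau}^sq(r)\dd r.\qedhere
\end{equation}
\end{proof}

\section{Global bounds for time differences and proof of
Theorem~\ref{thm:main}}\label{sec:proof}

We continue to work with the solution of the truncated problem. The next
result is the core of the paper.

\begin{prop}\label{prop:half}
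We have $y(T)\le c$, where $c$ does not depend on $n$.
\end{prop}

\begin{proof}
Fix $t\in(0,T]$ and put $Y(t)=2+\int_0^ty\dd s$. Let $J\in\NN$ be the smallest
integer with $2^J\ge y(t)$, so that $J\le c\log y(t)$.

\emph{1) The torque at large fields.} Let $d(\lambda)$ be the integral of $q^2$
over the part of $(0,t)\times\omega$ where $|u|>\lambda$. We claim that
\begin{equation}\label{est:d}
 \lambda\,d(\lambda)\le cJ^2Y(t)\qquad\text{for all }\lambda>0.
\end{equation}
By \eqref{est:L2} it suffices to bound $\lambda\,d(2\lambda)$ for
$\lambda\ge1$. Set $\tau_j=2^j/\lambda$. For almost every $x$, we apply
Lemma~\ref{lem:diss} with $g=\Pi_nP_{\tau_0}$. We have
\[
 |u-g|\le|P-P_{\tau_0}|,\qquad|g'|\le|\partial_tP_{\tau_0}|,\qquad
 N_\kappa(g)\le N_\kappa(P_{\tau_0}).
\]
Indeed, $N_\kappa(g)$ vanishes if $\kappa>n$, and the two numbers agree
otherwise. After integration in $x$, the first term on the right in
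Lemma~\ref{lem:diss} is at most $cY(t)/\lambda$ by \eqref{est:P2}. For the
second one we use Lemma~\ref{lem:count} with
\[
 P_{\tau_0}=v_0+\sum_{j=1}^Jv_j,\qquad v_0=P_{\tau_J},\qquad
 v_j=P_{\tau_{j-1}}-P_{\tau_j}.
\]
Here $P_{\tau_0}(0)=P(0)$ is bounded in $L^2$. For $s\le t$ the choice of $J$
gives $y(s)/\tau_J\le\lambda$. Estimates \eqref{est:P2} and \eqref{est:P6} thus
imply
\begin{align*}
 \int_\omega|v_0|^3|\partial_tv_0|\dd x
   &\le\|v_0(s)\|_6^3\,\|\partial_tv_0(s)\|_2\le c\lambda^2,\\
 \int_\omega|v_j|\,|\partial_tv_j|\dd x
   &\le c\,(\tau_jy(s))^{1/2}(y(s)/\tau_j)^{1/2}=cy(s),\qquad1\le j\le J.
\end{align*}
Integrating over $s\in(0,t)$, we arrive at \eqref{est:d}.

\emph{2) The source term.} Let $0<\tau\le t$. Fubini's theorem and
\eqref{est:d} yield
\[
 \int_0^t\|q^\tau(s)\|_2^2\dd s=\int_0^{1/\tau}2\tau^2\lambda\,d(\lambda)\dd\lambda
 \le c\tau J^2Y(t).
\]
The differences of $u$ are dominated by those of $P$. From
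Lemma~\ref{lem:diff}, Minkowski's inequality and \eqref{est:P2} we then deduce
\[
 \int_\tau^t\|\delta_\tau\partial_tm(s)\|_2^2\dd s\le c\tau J^2Y(t).
\]

\emph{3) Conclusion.} By \eqref{est:energy} and the Cauchy--Schwarz inequality,
\[
 \|\delta_\tau U(s)\|^2\le c\tau^2+c\,(\tau Y(t))^{1/2}(\tau J^2Y(t))^{1/2}
 \le c\tau JY(t)
\]
for $\tau\le s\le t$. For $\tau>s$ the left-hand side is at most
$cs^2\le c\tau$ by \eqref{est:L2}. We have shown that $y\le cY\log y$ on
$[0,T]$. This first gives $y\le cY^2$ and then
\[
 Y'=y\le cY\log Y\qquad\text{almost everywhere.}
\]
Consequently $\log\log Y$ is bounded on $[0,T]$, and so is $y$.
\end{proof}

\begin{prop}\label{prop:one}
Uniformly in $n$, we have $z(T)\le c$ and
$\|\delta_\tau\partial_tm(t)\|_2\le c\tau$ for $0<\tau\le t\le T$.
\end{prop}

\begin{proof}
Let $\lambda\ge1$. Proposition~\ref{prop:half}, \eqref{est:P2} and
\eqref{est:P6} provide the weak $L^3$ bound
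\[
 |\{x\in\omega:|P(t,x)|>2\lambda\}|\le\lambda^{-2}\|P-P_{1/\lambda}\|_2^2
   +\lambda^{-6}\|P_{1/\lambda}\|_6^6\le c\lambda^{-3}.
\]
We use it on the set where $|P|\le z(t)^2$ and \eqref{est:P6} on the
complement, obtaining
\[
 \|P(t)\|_4^4\le cz(t)^2+z(t)^{-4}\|P(t)\|_6^6\le cz(t)^2.
\]
Since $q\le|u|\le|P|$, inequality \eqref{est:product} now gives
$\|\delta_\tau\partial_tm(t)\|_2\le c\tau z(t)$. Estimates \eqref{est:energy}
and \eqref{est:L2} then show $z(t)^2\le c+c\int_0^tz^2\dd s$, and Gronwall's
inequality finishes the proof.
\end{proof}

The passage to the limit and the uniqueness both rely on the following
statement, whose proof is postponed to Section~\ref{sec:stab}.

\begin{prop}\label{prop:stab}
Let $(U,m)$ and $(\tilde U,\tilde m)$ be finite energy solutions on $[0,T]$ of
\eqref{eq:mll} with $b$ replaced by $b+r$ and $b+\tilde r$, respectively, for
given functions $r,\tilde r$ of $(t,x)$. Assume that
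$U\in C^1([0,T],X)\cap C([0,T],\dom A)$, that $U(0)$ satisfies
\eqref{ass:data}, and that
\[
 \|U\|+\|AU\|+\|\partial_tU\|+\|\tilde U\|+\|r\|_6+\|\tilde r\|_6\le L_1
 \qquad\text{on }[0,T].
\]
Set $e(t)=\max_{s\le t}(\|\tilde U(s)-U(s)\|+\|\tilde m(s)-m(s)\|_3)$ and
$e_0=e(0)+\sup_{[0,T]}(\|r\|_3+\|\tilde r\|_3)$. Then $e(T)\le ce_0^\theta$,
where $c,\theta>0$ also depend on $L_1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(U^n,m^n)$ solve the truncated problem. It solves \eqref{eq:mll} with
$b+r^n$ instead of $b$, where $r^n=\Pi_nP^n-P^n$. By
Proposition~\ref{prop:one}, \eqref{eq:abstract} and Lemma~\ref{lem:energy}, the
norms $\|U^n\|$, $\|\partial_tU^n\|$, $\|AU^n\|$ and $\|P^n\|_6$ are uniformly
bounded on $[0,T]$. From $|r^n|\le\min\{|P^n|,|P^n|^2/n\}$ we infer
$\|r^n\|_6\le c$ and $\|r^n\|_3\le c/n$.

Proposition~\ref{prop:stab} thus shows that $(U^n,m^n)$ converges in
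$C([0,T],X\times L^3(\omega)^3)$ to a pair $(U,m)$. Because $P^n$ is bounded in
$L^6$, the derivatives $\partial_tm^n$ tend to $F(m)(H+b(m))$ in
$C([0,T],L^2(\omega)^3)$. So $(U,m)$ is a finite energy solution. The map
$\partial_tm$ is Lipschitz in $L^2$ by Proposition~\ref{prop:one}, and (L)
gives the asserted regularity of $U$, with bounds depending on the data only
through $L$.

Every finite energy solution with $\|\tilde U(0)\|\le L$ obeys the first
estimate in \eqref{est:L2}. The stability estimate, and hence uniqueness,
follows from Proposition~\ref{prop:stab} with $r=\tilde r=0$. As $T$ is
arbitrary, the solution is global.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

This section does not use the results of Sections~\ref{sec:energy}
and~\ref{sec:proof}.

\subsection{Scalar elliptic problems}

The subscript ``$\pw$'' means that a norm is taken on each $D_i$ separately.
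Besides $C^\gamma_\pw$, we need the Morrey space $\cM$ with the norm
\[
 \|f\|_\cM=\sup_{x\in\RR^3,\ r>0}r^{-1/2-\gamma}\|f\|_{L^2(D\cap B_r(x))}.
\]
For $\gamma\le1/2$ we have $L^6(D)\hookrightarrow\cM\hookrightarrow L^2(D)$.
Since $|D_i\cap B_R(x)|\ge R^3/c$ for $x\in D_i$ and $R\le1$, comparison with
mean values gives
\begin{equation}\label{est:interp}
 \|v\|_{\infty,D}\le c\big(R^\gamma\|v\|_{C^\gamma_\pw}
   +R^{-3/p}\|v\|_{p,D}\big),\qquad0<R\le1,\ p\ge2.
\end{equation}
Let $S_0(f,g)=\nabla\ph$, where $\ph\in\cH^1_0(D)$ solves
$\Div(\ep\nabla\ph+f)=g$. We fix $\gamma\in(0,1/4)$ so small that the following
known estimates hold.
\begin{itemize}
\item[(E1)] We have $\|Sf\|_{C^\gamma_\pw}\le c\|f\|_{C^\gamma_\pw}$. If
$f\in L^2(D)^3$ vanishes on $B_{2r}(x)$ and $r\le\diam D$, then the $C^\gamma$
seminorm of $Sf$ on $D_i\cap B_r(x)$ is at most
$cr^{-3/2-\gamma}\|Sf\|_{2,D}$.
\item[(E2)] We have $\|S_0(f,g)\|_\cM\le c(\|f\|_\cM+\|g\|_{2,D})$.
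\end{itemize}
Statement (E1) contains the global and the rescaled local Schauder estimates.
They are provided by Theorem~1.1 of \cite{LN} near $\Sigma$ and by the theory
of the conormal problem in Chapter~3 of \cite{Tr} near $\partial D$. Note that
these two sets are disjoint. Statement (E2) is the Morrey space form of the
De Giorgi--Nash theorem and holds for measurable $\ep$, see Theorem~2.19 of
\cite{Tr}.

\begin{lem}\label{lem:S}
For $2\le p<\infty$ we have $\|Sf\|_{p,D}\le cp\|f\|_{\infty,D}$ and
$\|Sf\|_{p,D}\le c_p\|f\|_{p,D}$.
\end{lem}

\begin{proof}
The operator $S$ is bounded on $L^2$. Let $|f|\le1$, and consider balls with a
common center in $D_i$ and a radius $r\le\diam D$. We split $f$ into its part
$f_0$ on $B_{2r}$ and its parts $f_k$ on $B_{2^{k+1}r}\setminus B_{2^kr}$ for
$k\ge1$. Then $\|Sf_k\|_{2,D}\le c(2^kr)^{3/2}$. So the mean of $|Sf_0|$ on
$D_i\cap B_r$ is bounded, and by (E1) the oscillation of $Sf_k$ on this set is
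at most $c2^{-k\gamma}$ for $k\ge1$. Hence $S$ maps $L^\infty(D)$ boundedly
into $\mathrm{BMO}(D_i)$. On the doubling metric measure space $D_i$, the
John--Nirenberg inequality gives the first claim, and interpolation between
$L^2$ and $\mathrm{BMO}$ gives the second.
\end{proof}

\subsection{Curl--div estimates}

The H\"older bounds below are variants of those for time-harmonic fields in
\cite{Al,Yin}. We include the proofs since we need interfaces and the precise
dependence on a length scale.

\begin{lem}\label{lem:curldiv}
Let $W\in\cW$ and $\chi$ be admissible. With constants depending on $\chi$, we
have
\[
 \|\chi W\|_{6,D}\le c\,\|W\|_{\curl},\qquad
 \|\chi W\|_{C^\gamma_\pw}\le c\big(\|\chi\curl W\|_\cM+\|W\|_{\curl}\big).
\]
\end{lem}

\begin{proof}
Set $v=\chi W$ and $g=\mu W\cdot\nabla\chi$. For smooth $\psi$ the product
$\chi\psi$ is admissible. By density it follows that
$\int_D\mu v\cdot\nabla\psi\dd x=-\int_Dg\psi\dd x$ for all $\psi\in\cH^1(D)$.
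In particular, $g$ has mean zero on each component of $D$. Bogovski\u{\i}'s
operator thus yields a field $f$ with zero trace, $\Div f=g$, and
$\|f\|_{W^{1,p}(D)}\le c\|g\|_{p,D}$ for $p\in\{2,6\}$.

The reflection $\Theta$ at $\partial D$ along the normals is a $C^1$
diffeomorphism of a collar. We continue $v$ across $\partial D$ by the
pull-back $(\Theta')^\top v\circ\Theta$ and cut it off inside the collar. The
tangential traces match. So the extension $\bar v$ belongs to
$\cH(\curl,\RR^3)$, and $|\curl\bar v|\le c(|\curl v|+|v|)\circ\Theta$ outside
$D$. Let $v_1=\curl(-\Delta)^{-1}\curl\bar v$ be the Biot--Savart field. Then
$\bar v-v_1$ is a gradient, and therefore
\begin{equation}\label{eq:rep}
 v=v_1+S(f-\mu v_1)\qquad\text{on }D.
\end{equation}
Sobolev's inequality bounds $v_1$ and $f$ in $L^6$ by $c\|W\|_{\curl}$. The
first claim now follows from Lemma~\ref{lem:S}.

Put $\Lambda=\|\chi\curl W\|_\cM+\|W\|_{\curl}$. We apply the first claim with
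an admissible function being $1$ on $\supp\chi$. It gives
$\|g\|_{6,D}\le c\Lambda$, hence $\|f\|_{C^\gamma_\pw}\le c\Lambda$, and also
$\int_{B_r}|\curl\bar v|\dd x\le c\Lambda r^{2+\gamma}$ for all balls. The
Biot--Savart kernel and its gradient are bounded by $c|x|^{-2}$ and
$c|x|^{-3}$. Summing over dyadic radii $r$, we find $|v_1|\le c\Lambda$ on $D$
and
\[
 |v_1(x)-v_1(x')|\le c\Lambda\sum_{r\le4|x-x'|}r^\gamma
  +c\Lambda|x-x'|\sum_{r\ge|x-x'|}r^{\gamma-1}\le c\Lambda|x-x'|^\gamma .
\]
Formula \eqref{eq:rep} and (E1) then imply the second claim.
\end{proof}

In the sequel $\chi$ is admissible and equal to $1$ on $\omega$. For
$V\in\cH_0(\curl,\Omega)$, the field $\chi V$ belongs to $\cH_0(\curl,D)$. We
use the $L^2$--orthogonal decomposition
\begin{equation}\label{eq:helm}
 \chi V=Z+\nabla\ph,\qquad\ph\in\cH^1_0(D),\qquad\Div Z=0.
\end{equation}
As $Z\in\cH_0(\curl,D)$ and $\partial D$ is $C^2$, Theorem~2.12 of \cite{ABDG}
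gives $\|Z\|_{\cH^1(D)}\le c\|V\|_{\curl}$. The $L^2$ norm of $Z$ on a ball of
radius $r$ is at most $\min\{\|Z\|_{2,D},cr\|Z\|_{6,D}\}$. Distinguishing the
cases $r\ge R$ and $r<R$, we obtain
\begin{equation}\label{est:Z}
 \|Z\|_\cM\le cR^{-1/2-\gamma}\|V\|_{2,D}+cR^{1/2-\gamma}\|\curl V\|_{2,D},
 \qquad0<R\le1.
\end{equation}

\begin{lem}\label{lem:sup}
Let $W\in\cW$ and $V\in\cH_0(\curl,\Omega)$ satisfy $\curl W=\ep V+f$ on $D$.
For $0<R\le1$ set
\[
 \Lambda_R=R^{-1/2}\big(\|V\|_{2,D}+\|W\|_{2,D}+\|f\|_{2,D}\big)
   +R^{1/2}\|\curl V\|_{2,D}+\|\chi f\|_\cM.
\]
Then $\|\chi V\|_\cM+\|\chi W\|_{C^\gamma_\pw}\le cR^{-\gamma}\Lambda_R$ and
$\|W\|_\infty\le c\Lambda_R$.
\end{lem}

\begin{proof}
We have $\|W\|_{\curl}\le cR^{1/2}\Lambda_R$. The identity
$\Div(\chi\curl W)=\nabla\chi\cdot\curl W$ shows that the gradient in
\eqref{eq:helm} equals $S_0(\ep Z+\chi f,\nabla\chi\cdot\curl W)$. The bound
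for $\chi V$ thus follows from \eqref{est:Z} and (E2), and that for $\chi W$
from Lemma~\ref{lem:curldiv}. The last claim is a consequence of
\eqref{est:interp} with $p=6$ and Lemma~\ref{lem:curldiv}.
\end{proof}

We will take $f=\sigma E$ in this lemma, which requires a Morrey bound for $E$.

\begin{lem}\label{lem:E}
Under the assumptions of Proposition~\ref{prop:stab}, we have
$\|\chi E(t)\|_\cM\le c$ on $[0,T]$.
\end{lem}

\begin{proof}
We decompose $\chi E(t)=Z(t)+\nabla\ph(t)$ as in \eqref{eq:helm}. Amp\`ere's
law implies
\[
 \Div\Big(\ep\chi E(t)+\int_0^t\sigma\chi E\dd s\Big)
 =\Div(\ep\chi E_0)+\int_0^t\nabla\chi\cdot\curl H\dd s=:g(t),
\]
and $g$ is bounded in $L^2(D)$. With $S_1v=S_0(\sigma v,0)$ this relation
becomes
\begin{equation}\label{eq:volterra}
 \nabla\ph(t)=\Phi(t)+\int_0^tS_1\nabla\ph(s)\dd s,\qquad
 \Phi(t)=S_0\Big(\ep Z(t)+\int_0^t\sigma Z\dd s,\ g(t)\Big).
\end{equation}
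Hence $\nabla\ph(t)=\Phi(t)+\int_0^tS_1\exp((t-s)S_1)\Phi(s)\dd s$ in $L^2$. By
\eqref{est:Z} and (E2), the functions $Z$ and $\Phi$ are bounded in $\cM$, and
$S_1$ is a bounded operator on both $L^2$ and $\cM$. The claim follows.
\end{proof}

\section{A stability result: proof of Proposition~\ref{prop:stab}}
\label{sec:stab}

We write $H=W-Qm$ and $\tilde H=\tilde W-Q\tilde m$ as in \eqref{eq:split}. In
steps 1) and 2) we bound the flow generated by $W$. In steps 3) and 4) we
compare $m$ and $\tilde m$ in the frame moving with this flow.

\smallskip
\emph{1) Dyadic pieces of $W$.} Take an even function
$\rho\in C_c^\infty(-1,1)$ with integral $1$ and put
$\zeta(t)=\int_{t/2}^t\rho\dd s$. The function $\zeta$ is odd and supported in
$[-2,2]$, so that $\zeta$, $\zeta'$ and $\zeta''$ have mean zero. For a kernel
$k$ we write $k_j(t)=2^jk(2^jt)$. In this step $W$, $\partial_tE$ and $\sigma E$
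are extended by $0$ outside $[0,T]$, and $*$ is the convolution in time. We set
\[
 a_j=2^{-j}\zeta_j*W,\qquad\text{so that}\qquad
 \partial_ta_j=(\zeta')_j*W=(\rho_j-\rho_{j-1})*W,\qquad j\ge1.
\]

Let $\bar E$ be the continuous extension of $E$ which is constant on $[-2,0]$
and on $[T,T+2]$, and let $\bar E=0$ outside $[-2,T+2]$. For
$k\in\{\rho,\zeta,\zeta'\}$, $j\ge0$ and $t\in[0,T]$, the field
\[
 V=k_j*\partial_tE(t)=2^j(k')_j*\bar E(t)
\]
belongs to $\cH_0(\curl,\Omega)$. Moreover, $k_j*W(t)$ is contained in $\cW$,
and its curl is $\ep V+k_j*(\sigma E)(t)$. Lemma~\ref{lem:sup} with $R=2^{-j}$
and Lemma~\ref{lem:E} thus yield
\[
 \|k_j*W(t)\|_\infty\le c\,2^{j/2}\Big(\|k_j*(\partial_tE,W,\sigma E)(t)\|_{2,D}
  +\|(k')_j*\curl\bar E(t)\|_{2,D}+2^{-j/2}\Big).
\]
The term in parentheses is bounded uniformly in $j$ and $t$. If $k$ has mean
zero, then $\sum_j|\hat k(2^{-j}\xi)|^2$ is bounded, and the same is true for
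$k'$. By Plancherel's theorem, the norms of the term in parentheses in
$L^2(0,T)$ are then square summable over $j$. We conclude that
$|\rho*W|\le c$ on $[0,T]\times\omega$ and
\begin{equation}\label{est:aj}
 |a_j(t,x)|\le c\,2^{-j/2},\qquad
 2^{j/2}\|a_j(\cdot,x)\|_{L^2(0,T)}
 +2^{-j/2}\|\partial_ta_j(\cdot,x)\|_{L^2(0,T)}\le\ell_j
\end{equation}
for almost every $x\in\omega$. Here the numbers $\ell_j$ do not depend on $x$
and satisfy $\sum_j\ell_j^2\le c$.

\smallskip
\emph{2) The flow of $W$.} We use the classical fact that the Landau--Lifshitz
equation for a given field generates M\"obius transformations of $\Sph$. For
$h\in\RR^3$ let $\cL(h)$ be the $4\times4$ matrix given by
\[
 \cL(h)(\xi_0,\xi)=(\alpha\,h\cdot\xi,\ \alpha\xi_0h+\beta\,h\times\xi),
 \qquad(\xi_0,\xi)\in\RR\times\RR^3.
\]
It belongs to the Lie algebra of the Lorentz group $\mathrm{SO}^+(1,3)$. This
group acts smoothly on $\Sph$, which we identify with the set of light rays via
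$(\xi_0,\xi)\mapsto\xi/\xi_0$. We denote the action by $\Psi\diamond v$. By the
quotient rule, $\cL(h)$ induces the vector field $F(\cdot)h$ on $\Sph$.

Fix $x\in\omega$ and solve $\Psi'=\cL(W)\Psi$ with $\Psi(0)=I$. We claim that
\begin{equation}\label{est:Psi}
 |\Psi(t,x)|\le c\qquad\text{for }t\in[0,T]\text{ and almost every }x\in\omega.
\end{equation}
Set $\Gamma_j=\exp\cL(a_j)$ and $G=\Gamma_N\cdots\Gamma_1$ for $N\in\NN$. Since
$\sum_j|a_j|\le c$, the matrices $G$ and $G^{-1}$ are bounded uniformly in $N$.
The partial products $G_j=\Gamma_N\cdots\Gamma_{j+1}$ satisfy
$|G_j^{\pm1}-I|\le c\sum_{i>j}|a_i|$. We also have
\[
 G'G^{-1}=\sum_{j=1}^NG_j\,\Gamma_j'\Gamma_j^{-1}\,G_j^{-1},\qquad
 |\Gamma_j'\Gamma_j^{-1}-\cL(a_j')|\le c\,|a_j|\,|a_j'|.
\]
Using $\sum_{j=1}^Na_j'=\rho_N*W-\rho*W$ and \eqref{est:aj}, we deduce
\begin{align*}
 \int_0^T|\cL(W)-G'G^{-1}|\dd t
 &\le c\int_0^T\Big(|W-\rho_N*W|+|\rho*W|+\sum_{j\le i}|a_j'|\,|a_i|\Big)\dd t\\
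 &\le c\int_0^T|W-\rho_N*W|\dd t+c+c\sum_{j\le i}2^{(j-i)/2}\ell_j\ell_i.
\end{align*}
The double sum is at most $c\sum_j\ell_j^2$. The remaining integral is less
than $1$ if $N=N(x)$ is large. The matrix $\Xi=G^{-1}\Psi$ solves
$\Xi'=G^{-1}(\cL(W)-G'G^{-1})G\,\Xi$. Gronwall's inequality now gives
\eqref{est:Psi}. In particular, $\Psi$ takes values in a fixed compact subset
of $\mathrm{SO}^+(1,3)$.

\smallskip
\emph{3) The difference of the fields.} We mark differences by a hat, as in
$\hat m=\tilde m-m$. The norm $\|H\|_6$ is bounded due to \eqref{est:ell}. The
equations for $m$ and $\tilde m$ thus imply
\[
 \|\partial_t\hat m\|_2\le c\big(\|\hat H\|_2+(1+\|H\|_6)\|\hat m\|_3
  +\|r\|_2+\|\tilde r\|_2\big)\le c\,(e+e_0),
\]
and Duhamel's formula yields the bound for $\hat U$ in \eqref{est:UK} below.
Next, $\|\hat W(t)\|_{2,D}\le ce(t)$. The primitive $K(t)=\int_0^t\hat W\dd s$
belongs to $\cW$ with
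$\curl K(t)=\ep(\hat E(t)-\hat E(0))+\int_0^t\sigma\hat E\dd s$. In view of
\eqref{est:ell} we arrive at
\begin{equation}\label{est:UK}
 \|\hat U(t)\|+\|K(t)\|_6\le ce_0+c\int_0^te\dd s,\qquad\|K(t)\|_6\le ce(t).
\end{equation}

\smallskip
\emph{4) The difference of the magnetizations.} Define $v$ and $\tilde v$ by
$m=\Psi\diamond v$ and $\tilde m=\Psi\diamond\tilde v$. By \eqref{est:Psi} the
distances $|\tilde v-v|$ and $|\hat m|$ are comparable. The chain rule gives
\[
 v'=\cF(\Psi,v)h,\qquad\tilde v'=\cF(\Psi,\tilde v)(\tilde h+\hat W),
\]
where $h=b(m)+r-Qm$, the field $\tilde h$ is defined analogously, and
$\cF(\Psi,\cdot)h$ is the pull-back of $F(\cdot)h$ under $\Psi$. The map $\cF$
is smooth in $(\Psi,v)$. So it is bounded together with its first derivatives
on the relevant compact set, uniformly in $x$. We integrate by parts in the
term containing $\hat W=K'$, namely
\[
 \int_0^t\cF(\Psi,\tilde v)\hat W\dd s
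 =\cF(\Psi(t),\tilde v(t))K(t)-\int_0^t\big(\cF(\Psi,\tilde v)\big)'K\dd s.
\]
Here $|(\cF(\Psi,\tilde v))'|\le c(|W|+|\tilde h|+|\hat W|)$. It follows that
\begin{align*}
 |\hat m(t)|\le{}&c\,\big(|\hat m(0)|+|K(t)|\big)
  +c\int_0^t\big((1+|Qm|)|\hat m|+|Q\hat m|+|r|+|\tilde r|\big)\dd s\\
 &+c\int_0^t(|W|+|\tilde h|)\,|K|\dd s+c\int_0^t|\hat W|\,|K|\dd s.
\end{align*}
Since $|\hat m|\le2$, the last integral may be replaced by its square root.

We now take the norm of $L^3(\omega)$. The fields $W$ and $\tilde h$ are
bounded in $L^6$, so that the second integral contributes at most
$c\int_0^te\dd s$. For any $\delta>0$, the square root contributes at most
\[
 c\Big(\int_0^t\|\hat W\|_2\|K\|_6\dd s\Big)^{1/2}
 \le c\Big(e(t)\int_0^te\dd s\Big)^{1/2}
 \le\delta e(t)+c_\delta\int_0^te\dd s.
\]
Choose a constant $C\ge9(1+e(T))$, which is possible in terms of $L_1$ and
$|\omega|$. If $e>0$, H\"older's inequality and \eqref{est:ell} with the
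exponent $p=\log(C/e)\ge2$ show
\[
 \big\||Qm|\,\hat m\big\|_3\le\|Qm\|_{3p}\|\hat m\|_{3p'}
 \le cp\,e^{1-1/p}\le ce\log(C/e).
\]
We combine these estimates with \eqref{est:UK} and $\|Q\hat m\|_3\le ce$, and
absorb the term $\delta e(t)$. The result is
\[
 e(t)\le ce_0+c\int_0^te\log(C/e)\dd s.
\]
Osgood's lemma yields $e(T)\le ce_0^\theta$ with $\theta=\exp(-cT)$, as
asserted.\qed

\section{A regularity result: proof of Theorem~\ref{thm:smooth}}\label{sec:reg}

Let $(U,m)$ be the solution from Theorem~\ref{thm:main}. We first gain all time
derivatives and then convert them into space derivatives. Constants may now
depend on the data and on the order of differentiation.

\smallskip
\emph{1) Time regularity.} We show by induction that
\begin{equation}\label{eq:Rk}
 U\in C^k([0,T],X)\cap C^{k-1}([0,T],\dom A)
\end{equation}
for all $k\in\NN$. The case $k=1$ is known. Assume \eqref{eq:Rk} for some $k$.

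a) By the chain rule at fixed $x$, for $j\le k+1$ the derivative
$\partial_t^jm$ is a finite sum of terms
\begin{equation}\label{eq:mono}
 f(x,m)\,\partial_t^{i_1}H\cdots\partial_t^{i_l}H,\qquad
 (i_1+1)+\dots+(i_l+1)\le j,
\end{equation}
with bounded multilinear coefficients $f$ that are Lipschitz in $m$. Let
$j\le k-1$, and suppose that $\partial_t^iH$ is bounded in $L^p(\omega)$ for
all $i<j$ and $p<\infty$. The same is then true for $\partial_t^jm$ and
$Q\partial_t^jm$. So $\partial_t^jW$ is bounded in $\cW$, and $\partial_t^jH$
in $L^6(\omega)$. If $j\le k-2$, we apply Lemma~\ref{lem:sup} to
\[
 \curl\partial_t^jW=\ep\,\partial_t^{j+1}E+\sigma\,\partial_t^jE.
\]
The field $\chi\partial_t^jE$ is bounded in $\cM$ by Lemma~\ref{lem:E} if $j=0$
and by the preceding application of Lemma~\ref{lem:sup} otherwise. Hence
$\chi\partial_t^jW$ is bounded in $C^\gamma_\pw$, and the argument can be
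continued with $j+1$.

Altogether, $\partial_t^jH$ is bounded in every $L^p(\omega)$ with $p<\infty$
for $j\le k-2$, while $\partial_t^{k-1}H$ and $\partial_t^km$ are bounded in
$L^6(\omega)$. We write
\[
 \partial_t^{k+1}m=F(m)\partial_t^kH+\mathcal R,
\]
where $\mathcal R$ consists of terms \eqref{eq:mono} without $\partial_t^kH$.
Such a term has at most two factors if $k=1$, and at most one factor
$\partial_t^{k-1}H$ if $k\ge2$. So $\partial_t^{k+1}m$ is bounded in $L^2$. By
(L), the function $V=\partial_t^kU$ is a mild solution of
$V'=AV+B\partial_t^{k+1}m$. Compatibility means that $V(0)\in\dom A$, and thus
$\|V(t)-V(0)\|\le ct$.

b) Continue $V$ by $V(0)$ to $t<0$. For a fixed $\tau_0>0$ we set
\[
 w(t)=\tau_0+\sup\{\|\delta_\tau V(s)\|:s\le t,\ 0<\tau\le\tau_0\}.
\]
Let $\tau\le\min\{\tau_0,t\}$. Part a) bounds $\delta_\tau m$,
$\delta_\tau\partial_t^{k-1}m$ and $\delta_\tau\partial_t^jH$ for $j\le k-2$ by
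$c\tau$ in $L^6$. Amp\`ere's law and \eqref{est:ell} then give
$\|\delta_\tau\partial_t^{k-1}H(t)\|_6\le cw(t)$. In each term of
$\delta_\tau\mathcal R$, one of these differences is multiplied by a product
which is bounded in $L^3$. Hence $\|\delta_\tau\mathcal R(t)\|_2\le cw(t)$. For
the main term we use
\[
 \|\partial_t^kH(t)-\tau^{-1}\delta_\tau\partial_t^{k-1}H(t)\|_2\le cw(t)
\]
and the boundedness of $F(m)$. They imply
\[
 \big\|\delta_\tau\big(F(m)\partial_t^kH\big)(t)\big\|_2\le cw(t)
  +c\,\tau^{-1}\|\delta_\tau m(t)\|_3\,\|\delta_\tau\partial_t^{k-1}H(t)\|_6
  \le cw(t).
\]
Duhamel's formula now leads to $w(t)\le c\tau_0+c\int_0^tw\dd s$, so that
$w\le c\tau_0$. Therefore $\partial_t^{k+1}m$ is Lipschitz in $L^2$, and (L)
yields \eqref{eq:Rk} for $k+1$. By part a), we also obtain
$\chi W\in C^\infty([0,T],C^\gamma_\pw)$.

\smallskip
\emph{2) Space regularity.} We employ two known facts for smooth interfaces and
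piecewise smooth coefficients. First, $S$ is bounded on $\cH^{l}_\pw$, and
$S_0$ is bounded from $\cH^{l+1}_\pw\times\cH^l_\pw$ to $\cH^{l+1}_\pw$, see
Theorems~4.18 and~4.20 of \cite{Mc}. Second, let $a\in\{I,\mu\}$, and let
$v\in L^2(D)^3$ satisfy $v\times\nu=0$ or $av\cdot\nu=0$ on $\partial D$. If the
distributions $\curl v$ and $\Div(av)$ on $D$ belong to $\cH^l_\pw$, then
$v\in\cH^{l+1}_\pw$ with the corresponding estimate, see \cite{We}.

We claim that $m$ and $\chi U$ belong to $C^\infty([0,T],\cH^l_\pw)$ for all
$l\in\NN_0$ and all admissible $\chi$. Step 1) covers $l=0$. Assume the claim
for some $l$.

a) The field $\mu\chi W$ has zero normal trace, and
\[
 \curl(\chi W)=\chi(\ep\partial_tE+\sigma E)+\nabla\chi\times W,\qquad
 \Div(\mu\chi W)=\mu W\cdot\nabla\chi.
\]
Hence $\chi W\in C^\infty([0,T],\cH^{l+1}_\pw)$.

b) We regard $W$ as given and consider
\[
 m'=F(m)\big(W-Qm+b(m)\big),\qquad m(0)=m_0,
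\]
as an ordinary differential equation in the Banach algebra
$C^\gamma_\pw\cap\cH^{l+1}_\pw$ on $\omega$, with $b$ smoothly extended to
$m\in\RR^3$. Its right-hand side is smooth. So it has a smooth maximal
solution, which has length $1$. The effective field of this solution is bounded
on compact time intervals. It thus coincides with our $m$ by Gronwall's
inequality in $L^2$.

To exclude blow-up, we use the logarithmic argument of Beale, Kato and Majda
\cite{BKM}. Let $N(t)=\|m(t)\|_{C^\gamma_\pw}\ge1$. We apply
\eqref{est:interp} with $R=N^{-1/\gamma}$ and $p=2+\log N$. Together with (E1)
and Lemma~\ref{lem:S}, it gives $\|Qm\|_\infty\le c(1+\log N)$. Consequently
\[
 N(t)\le N(0)+c\int_0^tN(1+\log N)\dd s,
\]
and $N$ and $\|Qm\|_\infty$ stay bounded. Moser's product and composition
estimates then show that
$\|m'\|_{\cH^{l+1}_\pw}\le c(1+\|m\|_{\cH^{l+1}_\pw})$. The solution thus exists
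on $[0,T]$. So $m$ and $\chi H=\chi W-\chi Qm$ belong to
$C^\infty([0,T],\cH^{l+1}_\pw)$.

c) We write $\chi E=Z+\nabla\ph$ as in the proof of Lemma~\ref{lem:E}.
Faraday's law and the induction hypothesis show that $\curl Z$ is smooth in time
with values in $\cH^l_\pw$. By Amp\`ere's law the same holds for the function
$g$ from that proof. Therefore $Z$ and $\Phi$ belong to
$C^\infty([0,T],\cH^{l+1}_\pw)$. Since $S_1$ is bounded on $\cH^{l+1}_\pw$,
equation \eqref{eq:volterra} transfers this property to $\nabla\ph$.

The induction is complete, and Sobolev's embedding yields
Theorem~\ref{thm:smooth}.\qed

\end{document}
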